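\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\ord}{ord}
\def\epsilon{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclicity of generic homogeneous centers]
{An explicit bound for the cyclicity of the period annulus of generic homogeneous polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the limit cycles born from the period annulus of a generic homogeneous center of odd degree $m\ge5$ under arbitrary polynomial perturbations of degree at most $m$. Gavrilov, He and Xiao bounded the number of zeros of the first non-vanishing Melnikov function $M_k$ by $km/2$. We remove the dependence on the order $k$: there are at most $\frac92(m+1)^4$ zeros, each of multiplicity at most $m^2+m+1$. The cyclicity of the annulus is therefore bounded by a polynomial in the degree alone. The proof uses the action of the braid group on the holonomy at infinity and a zero estimate for arrangements of lines. As an application, we realize $m^2+m-8$ prescribed zeros, so the multiplicity bound is optimal up to an additive constant.
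\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_0$ be a quasi-homogeneous polynomial vector field with a center. Its periodic orbits fill the annulus $U=\R^2\setminus\{(0,0)\}$. The \emph{cyclicity} of $U$ in degree $n$ is the largest number of limit cycles that can converge to a compact part of $U$ when a polynomial perturbation of degree at most $n$ tends to zero. The infinitesimal Hilbert 16th problem on $U$ asks for this number.

By \cite{Ga,GN}, see also \cite[Section 1]{GHX}, the cyclicity is attained along an analytic arc
\begin{equation}\label{arc}
X_\epsilon=X_0+\sum_{i\ge1}\epsilon^iX_i,\qquad \deg X_i\le n .
\end{equation}
The return map of \eqref{arc} is $h+\epsilon^kM_k(h)+O(\epsilon^{k+1})$ with $M_k\not\equiv0$. The zeros of the \emph{Melnikov function} $M_k$, counted with multiplicity, bound the number of limit cycles. The order $k$ of an extremal arc is not known in advance.

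The case $k=1$ was treated in \cite{LLYZ,GGG}. Bounds for every $k$ were found by Iliev \cite{Il} for the harmonic oscillator, by Buic\u a, Gin\'e and Llibre \cite{BGL} for its powers, and by Fran\c coise, He and Xiao \cite{FHX} for quasi-homogeneous Hamiltonians. Gavrilov, He and Xiao \cite[Section 4]{GHX} reached all quasi-homogeneous centers. For a homogeneous center of degree $m$ and $n=m$, their theorem allows $[(km-1)/2]$ zeros when $k$ is odd and $km/2$ when $k$ is even. All these bounds grow with $k$, as does the general bound of \cite{BN}, so they give no numerical estimate of the cyclicity. The estimates for Abelian integrals in \cite{BNY,DLS} concern Hamiltonian centers at first order. The recent preprint \cite{OAI} asserts that the number of limit cycles in each degree is bounded by an unspecified constant.

Our aim is an explicit bound that does not involve $k$. For a generic homogeneous center of odd degree $m\ge5$, perturbed among all vector fields of degree $m$, we prove
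\[
m^2+m-8\ \le\ Cycl(U)\ \le\ \tfrac92(m+1)^4 .
\]
We also show that the largest possible multiplicity of a zero of $M_k$ lies between $m^2+m-8$ and $m^2+m+1$. The hypotheses are narrower than those of \cite{GHX}. We do not bound the cyclicity for $n>m$, for unequal weights, or for special centers.

The use of monodromy to exploit genericity goes back to Ilyashenko \cite{Ily}. Here we move the singular points of $X_0$ on the line at infinity. This shows that the number of accidental cancellations in the return map is at most the number of parameters.

The sections are arranged in the following way. Section \ref{S2} expresses $M_k$ through the holonomy at infinity and defines generic centers. Section \ref{S3} bounds the number of cancellations. The main result, Theorem \ref{main}, is stated and proved in Section \ref{S4}. Section \ref{S5} applies the same tools to the lower bound.

\section{Homogeneous centers and their holonomy at infinity}\label{S2}

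Throughout, $m\ge5$ is odd, $s=m+1$ and $N=m(m+1)$.

\subsection{Generic centers}
Let $X=P\partial_x+Q\partial_y$ have degree $m$, and let $\lambda\in\C^N$ list its coefficients of degree less than $m$. A coefficient of degree $m-j$ has \emph{weight} $j$. In the chart $z=y/x$, $u=1/x$ near the line at infinity $E$,
\[
\omega=P\,dy-Q\,dx=u^{-s}\Bigl(A\,dz-G\,\frac{du}u\Bigr),
\]
where $A=u^mP=\sum A_j(z)u^j$, $G=u^m(zP-Q)=\sum G_j(z)u^j$ and $\deg G_j\le s-j$. We suppose that $G_0$ has $s$ simple roots $p_i$, and rescale time to make it monic. The orbits satisfy
\begin{equation}\label{ode}
\frac{du}u=\sum_{j\ge0}a_j(z)u^j\,dz,\qquad a_0=\frac{A_0}{G_0}=\sum_{i=1}^s\frac{\alpha_i}{z-p_i},\qquad \sum\alpha_i=1 .
\end{equation}
The $a_j$ lie in $\mathcal S=\C[z,1/G_0]$. The point $z=\infty$ of $E$ is regular, so $a_j=O(z^{-j-2})$ for $j\ge1$.

The top homogeneous part of $X$ is determined by $(p,\alpha)$. It has the first integral $H_0/u$, where $H_0=\prod(z-p_i)^{\alpha_i}$. If it is real, it has a center exactly when no $p_i$ is real and
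\begin{equation}\label{half}
\alpha_1+\dots+\alpha_{s/2}=\alpha_{s/2+1}+\dots+\alpha_s=\tfrac12 ,
\end{equation}
where $p_1,\dots,p_{s/2}$ are the roots in the upper half-plane \cite[Section 2.1]{GHX}. We call the two index sets in \eqref{half} the \emph{halves}.

Let $\mathcal B$ be the connected complex manifold of pairs $(p,\alpha)$ in which $\alpha$ satisfies \eqref{half} and $p$ lies in the universal cover of the space of $s$ distinct points of $\C$. A point of $\mathcal B$ specifies standard loops around the $p_i$, based at $z=\infty$. For a real center we choose them so that the product of the first $s/2$ is the real line.

Let $g_1,\dots,g_s$ be the holonomies along these loops on the axis $x=0$, in the coordinate $h=1/y$. We multiply them as substitution operators. Then $g_1\cdots g_s=1$, and $g_i$ has multiplier $\mu_i=e^{2\pi\sqrt{-1}\alpha_i}$. The coefficient of $h^{j+1}$ in $g_i$ is a polynomial of weight $j$ in $\lambda$, whose coefficients are holomorphic on $\mathcal B$.

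Let $\mathcal P$ be the countable ring generated over $\Q$ by these holomorphic functions and by the $p_i,\alpha_i,\mu_i$. A point of $\mathcal B$ is \emph{generic} if no non-zero element of $\mathcal P$ vanishes there. The real centers are locally a real form of $\mathcal B$, so the non-generic ones form a meagre set of measure zero. At a generic point:
\begin{itemize}
\item \eqref{half} generates all algebraic relations over $\Q$ among the $p_i,\alpha_i$;
\item a non-empty proper subsum of the $\alpha_i$ is transcendental unless it is taken over a half;
\item the only relations among the $\mu_i$ are that each half has product $-1$.
\end{itemize}
From now on $X_0$ is a generic real center, $n\le m$, and $g=g_1\cdots g_{s/2}$.

\begin{lemma}\label{const}
In the coordinate $h$, the Melnikov function of \eqref{arc} is a polynomial $M_k=h\sum_{j\ \mathrm{even}}M_{k,j}h^j$. There is $\lambda\in(\epsilon\C[[\epsilon]])^N$ such that the field with top part exactly $X_0$ and lower coefficients $\lambda$ satisfies
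\[
g^2(h)=h+\epsilon^k\bigl(M_k(h)-M_{k,0}h\bigr)+O(\epsilon^{k+1}).
\]
\end{lemma}

\begin{proof}
The equator of the Poincar\'e disc covers the real points of $E$ twice, so the suitably oriented return map is $g^2$. By weighted homogeneity its series converges for bounded $h$ and small $\epsilon$, and $M_k$ is a polynomial. Since $g^2$ commutes with $g\equiv-h\pmod\epsilon$, the polynomial $M_k$ is odd.

The multiplier of $g^2$ shows that the top part of $X_\epsilon$ satisfies \eqref{half} modulo $\epsilon^k$. Correct $\alpha_1$ and $\alpha_s$ by $O(\epsilon^k)$ so that \eqref{half} holds exactly. As $\lambda=O(\epsilon)$, at order $\epsilon^k$ this only removes the term $M_{k,0}h$.

We now have an arc in $\mathcal B$ through a generic point. It embeds the fraction field of $\mathcal P$ in $\C[[\epsilon]]$. By Hensel's lemma, a maximal subfield $K$ containing the image maps isomorphically onto the residue field, and $\C[[\epsilon]]=K[[\epsilon]]$. Apply the isomorphism $K\to\C$ to each coefficient. The elements of $\mathcal P$ become their values at $X_0$, and all leading terms are preserved.
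\end{proof}

\subsection{The orders of a perturbation}
Let $\OO=\C[[\epsilon]]$. We adjoin a root of $\epsilon$ when needed, and a bar denotes reduction at $\epsilon=0$. Fix the top part $X_0$ and let $\lambda\in\OO^N$.

Put $L_j=h^{j+1}\partial_h$, so that $[L_a,L_b]=(b-a)L_{a+b}$. Conjugate the holonomy by the unique series tangent to the identity that makes $g_s$ linear, and write
\begin{equation}\label{xv}
g_i=\exp\Bigl(\sum_{j\ge1}x_{ij}L_j\Bigr)\mu_i,\qquad g^2=\exp\Bigl(\sum_{j\ge1}v_jL_j\Bigr).
\end{equation}
The $x_{ij}$ and $v_j$ are polynomials of weight $j$ in $\lambda$. In the situation of Lemma \ref{const},
\begin{equation}\label{vM}
v_j=M_{k,j}\epsilon^k+O(\epsilon^{k+1})\qquad(j>0\text{ even}).
\end{equation}

Call a sequence $(e_j)_{j\ge1}$ in $[0,\infty]$ \emph{admissible} if $e_{a+b}\le e_a+e_b$ whenever $a\ne b$. The maps $\exp(\sum y_jL_j)\mu$ with $\ord y_j\ge e_j$ and $\mu\in\C^*$ then form a group $\Gamma_e$. The \emph{orders} of $\lambda$ are the terms of the largest admissible sequence with $e_j\le\ord x_{ij}$ for all $i$. Thus $\ord v_j\ge e_j$.

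An element of $\Gamma_e$ with multiplier $\mu_s$ can be linearized inside $\Gamma_e$. Hence the orders form the largest admissible sequence for which the holonomy is conjugate into $\Gamma_e$. In particular, translations of the plane do not change them.

Put $\nabla_j=\partial_z+ja_0$. Since $j\alpha_i\notin\mathbb Z$ for $j\ge1$, this operator raises the order of any pole at $p_i$ by exactly one.

\begin{lemma}\label{gauge}
Let $\lambda$ have orders $e_j$, and let $(e'_j)$ be admissible with $e_j'\le e_j$ for $j\le J$. Successive substitutions $u\mapsto u(1+\varphi_ju^j)$, $j\le J$, with $\varphi_j\in\mathcal S[[\epsilon]]$ and $\varphi_j=O(z^{-j})$, transform \eqref{ode} into an equation with $\ord a_j\ge e'_j$ for $1\le j\le J$.

Suppose also that $\ord G_j\ge\delta>0$ for all $j\ge1$. Then the coefficient of $\epsilon^t$ in $\varphi_j$ has poles of order at most $t/\delta$, and the new equation has $\ord a_j\ge\delta(j/s-1)$ for all $j$.
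\end{lemma}

\begin{proof}
The substitutions are regular at $z=\infty$, and the $j$th one adds $\nabla_j\varphi_j$ to $a_j$. Suppose the weights below $j$ have been treated. Modulo $h^{j+2}$, the holonomy differs from one with values in $\Gamma_{e'}$ by the cocycle of periods of $H_0^ja_j\,dz$. After linearizing $g_s$, the holonomy lies in $\Gamma_{e'}$ to this order. So the cocycle is a coboundary modulo $\epsilon^{e'_j}$.

For $t<e'_j$, the coefficient of $\epsilon^t$ in $a_j$ is therefore $\nabla_j$ of a single-valued function. That function has moderate growth, so it lies in $\mathcal S$. It is $O(z^{-j})$ because $H_0^ja_j\,dz$ is regular at infinity. This defines $\varphi_j$, with no terms of order $t\ge e'_j$.

For the second part, consider the ring of series whose coefficient of $\epsilon^t$ has poles of order at most $t/\delta$. It is stable under $G_0\partial_z$ and initially contains all the $G_0a_j$. By induction it contains each $\varphi_j$ and all the new $G_0a_j$. A non-zero coefficient of $\epsilon^t$ in $a_j=O(z^{-j-2})$ then requires $s(1+t/\delta)\ge j+2$.
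\end{proof}

A non-zero function with simple poles is not of the form $\nabla_j\varphi$ with $\varphi=O(z^{-j})$. The same argument therefore gives:
\begin{equation}\label{simple}
\text{if the first non-zero $\bar a_j$, $j\ge1$, has only simple poles, then $e_j=0$.}
\end{equation}

\section{Braid twists and cancellations in the return map}\label{S3}

\subsection{Twist fields}
The twists below are algebraic versions of Goldman's flows \cite{Go}. For the affine group, the underlying braid action is studied in \cite{CM}.

Let $\nn=\bigoplus_{j\in S}\C L_j$ be any graded Lie algebra, where $S$ is a finite set of positive integers. The torus $\C^*$, with generator $L_0$, acts on $L_j$ by $t^j$. Let $\mathcal R(\nn)$ be the space of tuples $g_i\in\exp(\nn)\mu_i$ with $g_1\cdots g_s=1$, modulo conjugation by $\exp\nn$. It is an affine space, with coordinates $x_{ij}$, $i\le s-2$, as in \eqref{xv}. Call a tuple \emph{full} if its image in the affine group $\C L_j\rtimes\C^*$ is non-abelian for each $L_j\notin[\nn,\nn]$.

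An element $f$ whose multiplier is not a root of unity lies in a unique conjugate of the torus. Denote the generator of that conjugate by $L_0+\sum\zeta_j(f)L_j$.

Apply any sequence of Hurwitz moves $(f,f')\mapsto(f',f'^{-1}ff')$, or their inverses, to a tuple. Conjugating two adjacent entries by the torus through their product then defines an action of $\C^*$ on $\mathcal R(\nn)$, which we call a \emph{twist}. This is possible because no $\mu_i\mu_{i'}$ is a root of unity when $s\ge6$. At $t=\mu_i\mu_{i'}$, the twist is the action of a pure braid. Let $\mathfrak g$ be the Lie algebra generated by the vector fields of all twists.

\begin{lemma}\label{span}
At a full tuple, $\mathfrak g$ spans the tangent space of $\mathcal R(\nn)$.
\end{lemma}

\begin{proof}
Let $O$ be the orbit of the tuple under the group generated by the twists. Its Zariski closure is irreducible. The twists normalize $\mathfrak g$, so the rank of $\mathfrak g$ is constant on $O$. Let $j=\max S$. By induction, $\mathfrak g$ has full rank along the image of $O$ in $\mathcal R'=\mathcal R(\nn/\C L_j)$, and this image is dense.

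Normalize tuples by $g_1g_2=\mu_1\mu_2$. As coordinates take the $u_a$ in $g_1=\exp(\sum u_aL_a)\mu_1$, together with the analogous coordinates $w$ of $g_3,\dots,g_{s-1}$. The twist of $(g_1,g_2)$ has the field $\xi_0=\sum au_a\partial_{u_a}$.

Each $\xi\in\mathfrak g$ is polynomial, and its eigencomponents for $\operatorname{ad}\xi_0$ belong to $\mathfrak g$. Since $j$ is maximal, the component of eigenvalue $-j$ is $(\xi u_j)|_{u=0}\,\partial_{u_j}$.

For $3\le i\le s$, move $g_i$ unchanged to the third place and let $\xi$ be the twist field of $(g_2,g_i)$. At $u=0$ it conjugates $g_2=\mu_2$ along $\sum\zeta_a(\mu_2g_i)L_a$. Restoring the normalization gives
\[
(\xi u_j)|_{u=0}=-\frac{\mu_1^j(1-\mu_1^j)(1-\mu_2^j)}{1-\mu_1^j\mu_2^j}\,F_i,\qquad F_i(w)=\zeta_j(\mu_2g_i).
\]
Thus $F_i\,\partial_{u_j}\in\mathfrak g$. We claim that some $F_i$ is not identically zero on $O$. Suppose the contrary.

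\textbf{Case 1: $L_j\notin[\nn,\nn]$.} In the affine quotient, $g_3,\dots,g_s$ then have a common fixed point at every point of $O$. The twist of $(g_2,g_3)$ leaves $g_4$ unchanged. It moves the fixed point of $g_3$ unless $g_2$ fixes that point too. So $g_2$ fixes it, and hence so does $g_1$. This contradicts fullness.

\textbf{Case 2: $L_j=[L_a,L_b]$, after rescaling, with $a<b$.} Let $f=\exp(y_aL_a+y_bL_b+y_jL_j)\mu$. Solving for the generator fixed by $f$ gives
\begin{gather*}
(\mu^j-1)\zeta_j(f)=jy_j-\psi(\mu)y_ay_b,\\
\psi(\mu)=\frac{b-a}2+\frac b{\mu^b-1}-\frac a{\mu^a-1}.
\end{gather*}
The equations $F_3=\dots=F_{s-1}=0$ express the coordinates $w$ of weight $j$ as polynomials on $\mathcal R'$. Substituting them in $F_s$ gives a polynomial that vanishes on a dense set. Hence every point of $\mathcal R'$ has a lift at which all the $F_i$ vanish.

Apply this to the point with $g_3=\exp(L_a+L_b)\mu_3$, $g_4=g_3^{-1}\mu_3\mu_4$ and $g_i=\mu_i$ otherwise. In the lift, $F_i=0$ forces $g_i=\mu_i$ for $i\ge5$. So $g_3=\exp(L_a+L_b+yL_j)\mu_3$ for some $y$, and $g_4=g_3^{-1}\mu_3\mu_4$. Now $F_3=F_4=0$ reads
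\[
jy=\psi(\mu_2\mu_3),\qquad -jy=\psi(\mu_2\mu_4).
\]
This is impossible, since $\psi$ is non-constant and $\mu_2\mu_3$, $\mu_2\mu_4$ are algebraically independent.

The claim applies equally to each pair $(g_i,g_{i+1})$, moved to the front. The corresponding direction $\partial_{u_j}$ changes $g_i$ and $g_{i+1}$ by factors in $\exp\C L_j$ and keeps their product. These directions span the fibers of $\mathcal R(\nn)\to\mathcal R'$. By irreducibility, they all belong to the span of $\mathfrak g$ at some point of $O$.
\end{proof}

\subsection{The number of cancellations}
For $e_j<\infty$, let $v_j^*$ be the coefficient of $\epsilon^{e_j}$ in $v_j$. A \emph{cancellation} is an even index $j$ with $v_j^*=0$.

\begin{proposition}\label{cancel}
For every $\lambda\in\OO^N$, the numbers $v_j^*$ with $j$ even satisfy at most $N$ independent linear relations over $\Q$. In particular, there are at most $N$ cancellations.
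\end{proposition}

\begin{proof}
Suppose that $\sum_jr_{lj}v_j^*=0$, $0\le l\le N$, are independent relations. Discard all weights above the largest one that occurs.

Consider the ideal of relations over $\Q(\mu)$ among the coefficients of the polynomials $x_{ij}(\lambda)$. By genericity these relations hold on all of $\mathcal B$, so pure braids preserve the ideal. A twist $\tau(t)$ transforms a relation into a Laurent polynomial in $t$. This is again a relation for the infinitely many values $t=(\mu_i\mu_{i'})^r$, hence for all $t$.

Therefore each iterated bracket $\xi$ of twist fields defines a derivation $D_\xi$ of the field of these coefficients, which kills the $\mu_i$. It sends the coefficients of $x_{ij}(\lambda)$ to those of $(\xi x_{ij})(x(\lambda))$. Extend $D_\xi$ to $\C$, and then coefficientwise to $\OO$. The chain rule gives
\[
D_\xi\bigl(v_j(\lambda)\bigr)=(\xi v_j)(x)+\sum_{a=1}^N\frac{\partial v_j}{\partial\lambda_a}\,D_\xi\lambda_a .
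\]
Multiply by $r_{lj}\epsilon^{-e_j}$ and sum over $j$. The left side vanishes at $\epsilon=0$. Hence the matrix
\begin{equation}\label{matrix}
\Bigl(\sum_jr_{lj}\,\epsilon^{-e_j}(\xi v_j)(x)\Bigr)_{l,\xi}
\end{equation}
differs from a matrix of rank at most $N$ by terms of positive order.

On the other hand, the basis $\epsilon^{e_j}L_j$, $e_j<\infty$, has structure constants in $\OO$. They reduce to those of a graded Lie algebra $\nn$. The elements $\epsilon^{-e_j}x_{ij}$ reduce to a point of $\mathcal R(\nn)$, which is full because $(e_j)$ is maximal. The twist fields and the $v_j$ are given by universal polynomials in the structure constants, so they reduce to the corresponding objects on $\mathcal R(\nn)$.

For even $j$, the function $v_j$ on $\mathcal R(\nn)$ involves only weights up to $j$, and $\partial v_j/\partial x_{1j}=2$. These functions thus have independent differentials. By Lemma \ref{span}, the reduction of \eqref{matrix} has rank $N+1$, a contradiction.
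\end{proof}

\section{The cyclicity of the period annulus of generic homogeneous centers}\label{S4}

We can now state the main result.

\begin{theorem}\label{main}
Let $X_0$ be a generic homogeneous center of odd degree $m\ge5$, and let the perturbation \eqref{arc} have degree $n\le m$. Whatever its order $k$, the first non-vanishing Melnikov function has the following properties.
\begin{itemize}
\item[(i)] $M_k(h)/h$ is a polynomial in $h^2$ of degree at most $\frac92(m+1)^4$. In particular, $M_k$ has at most $\frac92(m+1)^4$ positive zeros, counted with multiplicity.
\item[(ii)] Each positive zero of $M_k$ has multiplicity at most $m^2+m+1$.
\end{itemize}
\end{theorem}

Since $j\alpha_i\ne1$, there is a unique formal separatrix $z=\phi_i(u)=p_i+\sum_{j\ge1}\phi_{ij}u^j$ through each $p_i$. It has coefficients in $\OO$ and satisfies
\begin{equation}\label{sep}
G-uA\phi_i'=K_i\cdot(z-\phi_i),
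\end{equation}
with $K_i$ polynomial in $z$. Part (i) rests on the next lemma.

\begin{lemma}\label{key}
Let $\lambda\in\OO^N$ have orders $d_j$. Suppose that $\bar\lambda\ne0$ and $\phi_{11}=\phi_{21}=0$. For every even $j'>9s^4$, there are more than $N$ even indices $j\le9s^4$ with $d_j\le d_{j'}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda$ from Lemma \ref{const}, with orders $e_j$.

(i) Suppose that $M_{k,j'}\neq0$ for an even $j'>9s^4$. Then $e_{j'}\le k$ by \eqref{vM}. The separatrices have asymptotes $y=p_ix+\phi_{i1}$, so a translation of size $O(\epsilon)$ makes $\phi_{11}=\phi_{21}=0$. After it, $\lambda\ne0$, since $e_{j'}$ is finite.

Let $w>0$ be the least ratio of order to weight among the coordinates of $\lambda$. Divide the coordinates of weight $j$ by $\epsilon^{jw}$. The result satisfies the hypotheses of Lemma \ref{key}, with $d_j=e_j-jw$. So more than $N$ even indices $j<j'$ have
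\[
e_j=d_j+jw<d_{j'}+j'w\le k .
\]
By \eqref{vM} they are all cancellations, which contradicts Proposition \ref{cancel}.

(ii) Let a positive zero have multiplicity $r$. After a homothety it is $h=1$. Let $S$ be the set of even $j>0$ with $e_j\le k$. By \eqref{vM}, $M_{k,j}=v_j^*$ on $S$, and $M_{k,j}=0$ for the other $j>0$. Descartes' rule gives $\sharp S\ge r$. The relations $\sum_{j\in S}j^lv_j^*=0$, $1\le l<r$, are therefore independent. Hence $r-1\le N$.
\end{proof}

It remains to prove Lemma \ref{key}. We collect three tools in Section \ref{S41}. We then distinguish two cases, according to the holonomy of the reduced field.

\subsection{Integrating factors}\label{S41}

\begin{lemma}\label{factor}
Let $j_0\ge0$ and $\rho>0$. Suppose that $d_j\ge\rho$ for all $j\le J$ with $j\ne j_0$, and put $\beta_i=j_0\alpha_i-1$. The following hold modulo $(\epsilon^\rho,u^{J+1})$.
\begin{itemize}
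\item[(a)] For each $r\ge0$, $\sum\beta_i\phi_i^r$ is a polynomial in $u$ of degree at most $r$.
\item[(b)] The form $u^{-j_0}\prod(z-\phi_i)^{\beta_i}(A\,dz-G\,du/u)$ is closed, that is,
\[
\sum\beta_iK_i-j_0A+uA_u+G_z=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{gauge} with $e'_j=\rho$, except that $e'_{j_0}=0$ if $j_0>0$. Call the new coordinate $\tilde u$. The new equation retains only $a_0$ and $a_{j_0}$, so $(H_0/\tilde u)^{j_0}(\sum a_j\tilde u^jdz-d\tilde u/\tilde u)$ is closed. Hence $A\,dz-G\,du/u$ has the integrating factor
\[
\Bigl(\frac{H_0}{\tilde u}\Bigr)^{j_0}\frac{u\,\partial_u\tilde u}{\tilde u\,G}=u^{-j_0}\prod(z-p_i)^{\beta_i}\,e^{\Lambda},\qquad \Lambda=\sum_{j\ge1}O(z^{-j})u^j .
\]
Put $\Psi=\Lambda-\sum\beta_i\log\frac{z-\phi_i}{z-p_i}=\sum\Psi_ju^j$. Each $\Psi_j$ has poles only at the $p_i$ and vanishes at infinity. Closedness says that $-(G\partial_z+uA\partial_u)\Psi$ equals the left side of the identity in (b), which is polynomial in $z$.

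If $\Psi_j$ were the first non-zero coefficient, then $G_0\nabla_j\Psi_j$ would be a polynomial. So $\Psi_j$ would have no poles, and would vanish. Thus $\Psi=0$, which proves (b). Comparing coefficients of $z^{-r}$ in $\Psi=0$ proves (a).
\end{proof}

The next lemma is a weighted version, for finite jets, of Wood's algebraicity criterion \cite{Wo}. The proof uses Prony's method. Put $J_1=2s^3$.

\begin{lemma}\label{prony}
Let the $\beta_i$ be distinct and non-zero. Let $\phi_i\in p_i+u\C[[u]]$ satisfy {\rm(a)} modulo $u^{J_1+1}$. Then, modulo $u^{J_1+1}$, the $\phi_i$ are rational functions of degree at most $s^2$. If no non-empty subsum of the $\beta_i$ vanishes, these functions are polynomials of degree at most one.
\end{lemma}

\begin{proof}
Let $\pi_r(u)$, $r<2s$, be the polynomials in (a). Let $B(z,u)$ be the determinant with rows $(\pi_r,\dots,\pi_{r+s})$, $0\le r<s$, and $(1,z,\dots,z^s)$. Let $C$ be the polynomial part in $z$ of $B\sum\pi_rz^{-r-1}$. Both have degree at most $s^2$ in $u$, and
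\[
C/B=\sum_{r<2s}\pi_rz^{-r-1}+O(z^{-2s-1}).
\]
Modulo $u^{J_1+1}$, $B$ is a unit of $\C[[u]]$ times $\prod(z-\phi_i)$. So $C/B=\sum\tilde\beta_i/(z-\tilde\phi_i)$, with power series $\tilde\phi_i\equiv\phi_i$ and $\tilde\beta_i\equiv\beta_i$.

The resultant of $B$ and $\beta_iB_z-C$ is a unit times $\prod_l(\beta_i-\tilde\beta_l)$. It is divisible by $u^{J_1+1}$ and has degree at most $(2s-1)s^2$, so it is zero. Thus $\tilde\beta_i=\beta_i$. Then $\tilde\phi_i$ is the only common root of these two polynomials. It is therefore rational, of degree at most $s^2$.

We now have $\sum\beta_i\tilde\phi_i^r=\pi_r$ exactly for $r<2s$. If some $\tilde\phi_i$ had a finite pole, the coefficients $t_i$ of the highest pole order would satisfy $\sum\beta_it_i^r=0$ for $1\le r\le s$. By Vandermonde's determinant, a subsum of the $\beta_i$ would vanish. The same reasoning applies to $\tilde\phi_i/u$ at $u=\infty$.
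\end{proof}

For $c\in\C^s$ put
\[
f_i=y-p_ix-c_i,\qquad \ell_i=\{f_i=0\},\qquad V=\prod f_i,\qquad H=\prod f_i^{\alpha_i},
\]
and let $Y=\C^2\setminus\{V=0\}$. The lines are \emph{non-concurrent} if no point lies on all of them. This holds when $c_1=c_2=0$ and $c\ne0$.

\begin{lemma}\label{H1}
Let the lines be non-concurrent, let $j\ge1$ be an integer, and let $\vartheta$ be a regular algebraic one-form on $Y$. If $H^j\vartheta$ is closed, then $H^j\vartheta=d(H^jW)$ with $W$ regular on $Y$.
\end{lemma}

\begin{proof}
By the comparison theorem \cite{De}, we need the vanishing of the first cohomology of the local system of $H^j$. By \cite[Theorem 1]{CDO}, it vanishes if there is a line such that the monodromy is non-trivial around that line and around each of its points of multiplicity at least three.

The points at infinity are double points. At a finite point, the monodromy can be trivial only if the lines through it form a half. So a suitable line exists unless each half is a pencil. In that case the two pencils meet transversally, and $\pi_1(Y)$ is the product of the fundamental groups of their complements \cite{OS}. The character is non-trivial on both factors, so the K\"unneth formula gives the vanishing.
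\end{proof}

\subsection{Reduced fields with non-linearizable holonomy}

\begin{proof}[Proof of Lemma \ref{key} when $d_{j_0}=0$ for some $j_0\le2s$]
Put $J_2=s(2J_1+1)$ and
\[
\rho=d_{j_1}=\min\{d_j:j\le J_2,\ j\ne j_0\}.
\]
Assume for now that $\rho$ is finite. We claim that
\begin{equation}\label{smallG}
\ord G_j\ge\rho/J_1\qquad(j\ge1).
\end{equation}
Let $\delta=\min\{\ord\phi_{ij}/j:1\le i\le s,\ 1\le j\le J_1\}$. Setting $z=p_i$ in \eqref{sep} gives $\ord G_j(p_i)\ge\delta$. Since $\deg G_j<s$, we get $\ord G_j\ge\delta$. It is thus enough to refute $\delta<\rho/J_1$.

Assume this inequality, and apply Lemma \ref{factor} with $J=J_1$. Replace $u$ by $\epsilon^{-\delta}u$. The $J_1$-jets of the $\phi_i$ remain integral. Their reductions are not all constant, and they satisfy (a), since the errors have order at least $\rho-J_1\delta>0$. We check that these reductions are linear.

\textbf{(1)} $\delta>0$. Before rescaling we have $\bar G=G_0$, and some $\bar A_j$ with $j\ge1$ is non-zero. By \eqref{simple}, $j_0$ is the first such index, so $j_0<s$. Then no non-empty subsum of the $\beta_i=j_0\alpha_i-1$ vanishes, and Lemma \ref{prony} applies.

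\textbf{(2)} $\delta=0$. The rational functions of Lemma \ref{prony} solve $\bar G=u\bar A\,dz/du$ modulo $u^{J_1+1}$. After clearing denominators, this equation has degree at most $(s+1)s^2+s<J_1$, so it holds exactly. Each graph is thus an invariant algebraic curve. It can meet $E$ only at singular points, hence only at $p_i$, where it is transversal. So it is a line.

In both cases we obtain non-concurrent lines $z=p_i+c_iu$. Multiply the rescaled pair $(A,G)$ by the least power $\epsilon^\kappa$, $\kappa\ge0$, that makes it integral. Let $\omega^*\ne0$ be the polynomial form given by its reduction.

The identities \eqref{sep} and (b) are linear in $(A,G)$, so they pass to this reduction. There they have degree at most $s$ in $u$, so they hold exactly. Thus $H^{j_0}\omega^*/V$ is closed, and Lemma \ref{H1} gives
\[
\omega^*/V=dW+j_0W\,d\log H .
\]
The left side has simple poles, so $W$ is a polynomial. Contract with the Euler field. The left side has degree at most zero, while the top form of $W$ gets multiplied by $\deg W+j_0\ne0$. So $W$ is a non-zero constant.

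Consequently $\omega^*$ has degree $m$, which forces $\kappa=0$. Since $\bar\lambda\ne0$, this forces $\delta=0$. The reduced field then has the first integral $H$, and its holonomy is linear in the coordinate $1/H$. This contradicts $d_{j_0}=0$ and proves \eqref{smallG}.

If $j_0$ is odd, put $\rho'=\rho$. If $j_0$ is even, let $\rho'$ be the minimum of $2\rho$ and of the $d_j$ with $j\le J_2$ even and $j\ne j_0$. Define $e'_{j_0}=0$, and set $e'_j=\rho$ for the other odd $j$ and $e'_j=\rho'$ for the other even $j$. This sequence is admissible, and $e'_j\le d_j$ for $j\le J_2$.

If $\rho>0$, Lemma \ref{gauge} and \eqref{smallG} give an equation with $\ord a_j\ge e'_j$ for $j\le J_2$ and $\ord a_j\ge2\rho$ for $j>J_2$. Its holonomy lies in $\Gamma_{e'}$, so $d_{j'}\ge\rho'$. For $\rho=0$ this inequality is trivial.

There is an even $j_2\ne j_0$ with $j_2\le2J_2+j_0$ and $d_{j_2}\le\rho'$. For odd $j_0$, take $j_1$ or $j_1+j_0$. For even $j_0$, take an index that attains $\rho'$, or else $j_1+(j_1+j_0)$. By admissibility, the $N+1$ even indices $j=j_2+2aj_0$, $0\le a\le N$, all have $d_j\le\rho'\le d_{j'}$. They are at most $8s^4+4s+4sN\le9s^4$.

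Finally, if $\rho=\infty$, run the argument with arbitrarily large finite numbers $\rho=\rho'$. It gives $d_{j'}=\infty$, and the lemma is trivial.
\end{proof}

\subsection{Reduced fields of Darboux type}
Let $\Theta$ be a regular two-form on $Y$ and let $j\ge1$. The coefficient of $\frac{du}u\wedge dz$ in the expansion of $H^j\Theta$ along $E$ is $H_0^jb$, with $b\in\mathcal S$. Let $r_j(\Theta)$ be the class of $b$ in $\mathcal S/\nabla_j\mathcal S$. This class vanishes when $H^j\Theta=d(H^j\vartheta)$.

\begin{proposition}\label{zero}
Let the lines be non-concurrent, and let $\Theta=T\,dx\wedge dy/V^2$ with $T$ a polynomial of degree at most $2m$. If $r_j(\Theta)\ne0$ for some $j\ge1$, then $r_j(\Theta)=0$ for fewer than $3s^4$ positive even $j$.
\end{proposition}

We first show how this finishes the proof of the lemma.

\begin{proof}[Proof of Lemma \ref{key} when $d_j>0$ for all $j\le2s$]
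Apply Lemma \ref{factor} with $j_0=0$, $J=2s$ and $\rho=\min_{j\le2s}d_j$. By (a) and Newton's identities, $\prod(z-\phi_i)$ is congruent to $u^sV_\epsilon(x,y)$ for a polynomial $V_\epsilon$ of degree $s$. Closedness of $\omega/V_\epsilon$ is an identity of degree less than $2s$ in $u$. By (b), it therefore holds modulo $\epsilon^\rho$.

The closed form $\bar\omega/\bar V_\epsilon$ has simple poles, and its residue on the branch through $p_i$ is $\alpha_i$. Residues are constant on irreducible curves and the $\alpha_i$ are distinct. So $\bar V_\epsilon$ is a product of lines $f_i$, and $\bar\omega=V\,d\log H$. The hypotheses give $c_1=c_2=0$ and $c\ne0$.

The reduced holonomy is linearizable, so all $d_j$ are positive. Now put $\rho=\min_{j\ge1}d_j$, which we may assume finite, and repeat the construction with $J=\infty$. The proof of Lemma \ref{factor} gives
\[
\omega/V_\epsilon=(1+\epsilon^\rho R)\Bigl(d\log\frac{H_0}{\tilde u}+\epsilon^\rho\sum_{j\ge1}b_j\tilde u^j\,dz\Bigr)
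\]
with integral $R$ and $b_j$. At order $\epsilon^\rho$ the holonomy is linear in the $b_j$. So $d_j=\rho$ exactly when $\bar b_j\notin\nabla_j\mathcal S$.

The coefficient $\Theta$ of $\epsilon^\rho$ in $d(\omega/V_\epsilon)$ has the form required in Proposition \ref{zero}. At $\epsilon=0$ we have $H=H_0/\tilde u$ and
\[
\Theta=d\bar R\wedge d\log H+\sum j\bar b_j\tilde u^{j-1}d\tilde u\wedge dz .
\]
Hence $r_j(\Theta)$ is the class of $j\bar b_j$. By Proposition \ref{zero}, more than $\frac92s^4-3s^4>N$ even indices $j\le9s^4$ have $d_j=\rho\le d_{j'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We differentiate with respect to the generic slopes $p_i$. The difficulty is that $c$ may depend on them in an arbitrary way. Steps 1--4 show that the Gauss--Manin connection is irreducible nevertheless. For its form in Step 1, compare \cite{CO}; for its relation to critical points, compare \cite{Va}.

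\emph{Step 1: the connection.}
Let $k_0=\overline{\Q(\alpha)}$, and let $F$ be generated over $k_0$ by $p$, $c$ and the coefficients of $T$. The letter $D$ denotes a $k_0$-derivation of $F$.

Let $\Pi$ be the hyperplane of vectors $\sigma$ whose two halves have equal sums. We use two points of $\Pi$: its generic point over $\C$, and $\sigma=\tau\alpha$ with $\tau$ an indeterminate. Both are generic over $\Q$. In either case put $k_1=\overline{k_0(\sigma)}$, and let $D$ kill $k_1$.

Set $\Omega=\sum\sigma_i\,d\log f_i$, $\nabla=d+\Omega\wedge$ and $\eta_{ab}=d\log f_a\wedge d\log f_b$. For these non-resonant weights, the cohomology of $\nabla$ on $Y$ is concentrated in degree two \cite{ESV,STV}. It equals
\[
\mathcal H=\operatorname{span}(\eta_{ab})/\operatorname{span}(\Omega\wedge d\log f_a),
\]
and has dimension $\chi=\chi(Y)<s^2/2$. The operators $\nabla_D=D+\sum\sigma_iDf_i/f_i$ act on it.

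Put $\Delta_{ab}=p_b-p_a$, and let $\Delta_{abl}$ be the constant $\Delta_{ab}f_l+\Delta_{bl}f_a+\Delta_{la}f_b$. Applying $D$ to this identity, one finds
\begin{multline}\label{GM}
\nabla_D\eta_{ab}-\nabla\Bigl(\frac{Df_a}{f_a}d\log f_b-\frac{Df_b}{f_b}d\log f_a\Bigr)\\
=\sum_{l\ne a,b}\sigma_l\sum_{\rm cyc}\frac{Df_l}{f_l}\eta_{ab}
=\sum_{l\ne a,b}\sigma_l\sum_{\rm cyc}D\log\frac{\Delta_{abl}}{\Delta_{ab}}\;\eta_{ab}.
\end{multline}
The inner sums are cyclic in $a,b,l$, and a vanishing $\Delta_{abl}$ is replaced by $1$. In a basis chosen among the $\eta_{ab}$, we thus have
\[
\nabla_D=D+\mathcal K_D,\qquad \mathcal K_D=\sum_\nu B_\nu(\sigma)\,D\log\Delta_\nu .
\]
Here the $\Delta_\nu\in F$ are multiplicatively independent modulo constants. The matrices $B_\nu$ have entries in $\Q(\sigma)$, homogeneous of degree one. A \emph{submodule} is a subspace over $Fk_1$ that is stable under all $\nabla_D$.

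\emph{Step 2: submodules are defined over $k_1$.}
Fix a transcendence basis of $F/k_0$, and treat all but one of its elements as constants. The Pl\"ucker vector $\mathbf y$ of a submodule is then a rational vector on a smooth projective curve. It satisfies $d\mathbf y+\mathcal K\mathbf y=\varrho\,\mathbf y$ for a rational one-form $\varrho$.

At each point, the residue of $\varrho$ is $\ord\mathbf y$ plus a sum of eigenvalues of an integer combination of the $B_\nu$. Such eigenvalues are homogeneous of degree one in $\sigma$, so their total cannot be a non-zero integer. The residue theorem gives $\sum\ord\mathbf y=0$. Thus the map $[\mathbf y]$ has degree zero and is constant.

This holds for each element of the basis. The forms $d\log\Delta_\nu$ are independent over $k_1$. Hence the submodules are exactly the common invariant subspaces of the $B_\nu$ that are defined over $k_1$.

\emph{Step 3: critical points.}
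In this step and the next, $\sigma$ is the generic point of $\Pi$. Blow up the points of $\mathbb P^2$ that lie on at least three lines, and let $\mathcal D$ be the boundary of $Y$. The form $\Omega$ has non-zero residue on every component of $\mathcal D$. Its zeros therefore lie in the affine surface $Y$ and are finite in number. With multiplicity, there are $c_2(\Omega^1(\log\mathcal D))=\chi$ of them.

For $q\in Y$, the condition $\Omega(q)=0$ consists of two linear equations on $\Pi$. They are dependent only if the halves are pencils through $q-v$ and $q+v$ for some $v$. This excludes at most one point, which is not a zero for generic $\sigma$. Elsewhere the pairs $(q,\sigma)$ form a vector bundle, which is irreducible. So the $\chi$ zeros are simple and are conjugate over $F(\sigma)$.

By \eqref{GM}, evaluation at a zero $q$ is a common eigenvector of the transposed $\mathcal K_D$. Its eigenvalue is $\sum\sigma_iD\log(f_i(q))$. We claim that distinct zeros $q,q'$ have different systems of eigenvalues.

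Suppose not, and put $\kappa_i=f_i(q)/f_i(q')$. Then $\sum\sigma_i\ord\kappa_i=0$ for every divisorial valuation over $k_1$. Up to constant factors, $\kappa_i$ is therefore $\kappa_1$ on the first half and $1/\kappa_1$ on the second. Pairing $\Omega(q')=0$ with $q-q'$ gives
\begin{equation}\label{long}
\sum\sigma_i(\kappa_i-1)=0 .
\end{equation}
So $\kappa_1$, and with it every $\kappa_i$, lies in $k_1$. Put $b_i=\sigma_i(\kappa_i-1)$, and let $z$ be the slope of $q-q'$. Note that $b_i=0$ only if $z=p_i$. The equations $\Omega(q)=\Omega(q')=0$ give
\[
\sum b_ip_i=0\quad\text{if }z=\infty,\qquad
\sum_{i\ne a}\frac{b_i(1-1/\kappa_i)}{p_a-p_i}=0\quad\text{if }z=p_a .
\]
Both contradict the algebraic independence of the $p_i$ over $k_1$. For any other $z$ they give
\[
\sum\frac{b_i}{z-p_i}=\sum\frac{b_i/\kappa_i}{z-p_i}=0 .
\]
Differentiating in each $p_i$ shows that the vectors $(b_i)$ and $(b_i/\kappa_i)$ are both proportional to $\bigl((z-p_i)^2\partial z/\partial p_i\bigr)$. So the $\kappa_i$ are all equal. By \eqref{long} they equal $1$, and $q=q'$. This proves the claim.

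\emph{Step 4: irreducibility.}
By Steps 2 and 3, each submodule is the common kernel of the evaluations at some set of zeros. There are thus finitely many submodules. Their fields of definition generate a finite Galois extension $Z$ of $k_0(\sigma)$.

For $\mathbf n\in\Pi\cap\mathbb Z^s$, multiplication by $\prod f_i^{n_i}$ identifies the cohomology at $\sigma+\mathbf n$ with that at $\sigma$. It is defined over $F(\sigma)$ and respects the $\nabla_D$. Hence $Z$ is invariant under these translations. Its branch locus in $\Pi$ is invariant under a Zariski dense lattice, so it is empty. Affine space is simply connected, so $Z=k_0(\sigma)$.

The set of zeros attached to a submodule is therefore stable under conjugation over $F(\sigma)$. It is empty or contains all the zeros. So the $B_\nu$ have no common invariant subspace other than $0$ and $\mathcal H$. This statement depends only on the field $\Q(\sigma)$. Hence $\mathcal H$ is irreducible for $\sigma=\tau\alpha$ too.

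From now on $\sigma=\tau\alpha$. The quotient defining $\mathcal H$ is then independent of $\tau$, and $\mathcal K_D$ is linear in $\tau$. At $\tau=j$, the map $r_j$ is defined on $\mathcal H$ and its kernel is stable under the $\nabla_D$.

\emph{Step 5: for even $j>0$, $r_j$ is not zero on $\mathcal H$.}
Suppose it is zero, and keep $p$ fixed. The vectors $c$ with the same concurrent triples form a Zariski open subset of a linear space defined over $\Q(p)$. Along this set, \eqref{GM} is a homogeneous linear differential system for the $r_j(\eta_{ab})$. They therefore vanish on the whole set, and we may take $c\in\Q(p)^s$.

They then vanish for all $\alpha$ that are generic over $\Q(p)$. By continuity, the integrals of $\operatorname{Res}_E(H^j\eta_{ab})$ over Pochhammer loops vanish for every $\alpha$ satisfying \eqref{half}.

The lines have at least three crossing points, and at most one of these lies on all the lines of a given half. So some $q=\ell_a\cap\ell_b$ misses a line $\ell_i$ of the first half and a line $\ell_{i'}$ of the second. When $\alpha_a=0$, the Pochhammer integral around $p_a,p_i$ is $1-\mu_i^j$ times the integral around $p_a$. The latter thus vanishes identically on $\{\alpha_a=0\}$.

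Now take $\alpha_i=\alpha_{i'}=\frac12$ and the other exponents zero. Up to a non-zero constant, this integral is the residue at infinity of $(f_if_{i'})^{j/2}d\log f_b$ on $\ell_a$. That residue is $-(f_if_{i'})^{j/2}(q)\ne0$, a contradiction.

\emph{Step 6: counting.}
The sheaves $\Omega^r(\log\mathcal D)$ have no higher cohomology \cite{ESV}. Their restrictions to $E$ are built from $\OO_E$ and $\OO_E(s-2)$. By induction, their twists by positive multiples of $E$ have no higher cohomology either. Twist by the total transform of $\{V^2=0\}$, which is linearly equivalent to $2sE$. No residue of $\nabla$ is an integer, so the global sections of the twisted complex compute $\mathcal H$ \cite{De}.

Its two-forms include $\Theta$. They all have the shape $T'dx\wedge dy/V^3$ with $\deg T'\le3s-2$, so they form a space of dimension at most $\binom{3s}2$. Cramer's rule gives an identity, polynomial in $\tau$,
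\[
\gamma(\tau)\,\Theta=\theta(\tau)+\nabla\vartheta(\tau),\qquad \gamma\ne0,\quad \theta\in\mathcal H[\tau],\quad \deg\theta\le\tbinom{3s}2 .
\]

We have $\theta\ne0$. Otherwise, fix any $j\ge1$. If $\gamma(j)=0$, then $\vartheta(j)$ is closed, hence exact by Lemma \ref{H1}. We can then subtract some $\nabla W$ from $\vartheta$ and divide the identity by $\tau-j$. Repeating this, we reach $\gamma(j)\ne0$, whence $r_j(\Theta)=0$. As $j$ was arbitrary, this contradicts the hypothesis.

By Step 4, $\mathcal H$ has a basis $\theta_1=\theta,\theta_2,\dots,\theta_\chi$ over $F(\tau)$ in which each new vector is some $\nabla_D$ of an earlier one. Its determinant is a non-zero polynomial in $\tau$ of degree at most
\[
\chi\tbinom{3s}2+\tbinom\chi2<3s^4 .
\]
If $j$ is even and $r_j(\Theta)=0$, then $r_j$ kills every $\theta_l(j)$. By Step 5, $j$ is a root of this determinant.
\end{proof}

Theorem \ref{main} is now proved. Its first part extends to an open set of centers.

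\begin{corollary}
For odd $m\ge5$, the homogeneous centers of degree $m$ with simple roots $p_i$ contain an open dense set of full measure on which $Cycl(U)\le\frac92(m+1)^4$ for perturbations of degree at most $m$.
\end{corollary}

\begin{proof}
Let $w_j$ be the coefficient of $h^{j+1}$ in $g^2(h)-h$, regarded as a function of all the coefficients of $X$ near a generic $X_0$. The proof of Theorem \ref{main}(i) applies to complex arcs. So along every arc through $X_0$,
\begin{equation}\label{int}
\ord w_j\ge\min_{i\le9s^4}\ord w_i .
\end{equation}
By the valuative criterion for integral closure \cite{LT}, each $w_j$ satisfies $|w_j|\le C_j\max_{i\le9s^4}|w_i|$ near $X_0$. Finitely many $w_j$ generate all the others on a neighborhood of $X_0$. Hence \eqref{int} holds for all $j$ along the arcs through any nearby center.

Take such an arc, with Melnikov function $M_k$. Divide its coefficients of weight $j$ by $\epsilon^{jt}$, for a small rational $t>0$. Then \eqref{int} gives $\ord w_j-jt\ge k-9s^4t$. So $\ord w_j>k$ for $j>9s^4$, and the conclusion of Theorem \ref{main}(i) holds at the nearby center.
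\end{proof}

\noindent{\bf Remark.} For small $k$, the bound of \cite{GHX} is smaller than ours, and the minimum of the two applies. We do not know whether $Cycl(U)=O(m^2)$. The restriction $n\le m$ makes $X_0$ the top part of the perturbed field, and the whole of this section relies on that. An explicit bound for all quasi-homogeneous centers and all $n$ is not obtained here.

\section{Application}\label{S5}

Proposition \ref{cancel} also produces limit cycles. The following result shows that Theorem \ref{main}(ii) exceeds the optimal bound by at most nine.

\begin{theorem}
Let $X_0$ be a generic homogeneous center of odd degree $m\ge5$. There is an order $k$ such that any $m^2+m-8$ positive numbers, repetitions allowed, are the positive zeros of $M_k$ for some real perturbation of degree $m$. In particular, $Cycl(U)\ge m^2+m-8$.
\end{theorem}

\begin{proof}
Put $j_0=m-2$ and $X_*=X_0+x(x\partial_x+y\partial_y)$. For this field, \eqref{ode} is the Bernoulli equation
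\[
du/u=(a_0+u^{j_0}/G_0)\,dz .
\]
The map $g$ is affine in $h^{-j_0}$, with slope $(-1)^{j_0}=-1$. So $g^2$ is the identity.

For a field $\dot X$, let $I(\dot X)$ be the coefficient of $\epsilon$ in the return map of $X_*+\epsilon\dot X$. We claim that the kernel of $I$ on fields of degree less than $m$ has dimension at most $8$.

Let $I(\dot X)=0$, so that all $v_j$ have order at least $2$. We have $e_j\ge1$ for $j\ne j_0$, and $e_{j_0}=0$ by \eqref{simple}. If some $e_{j_1}$ were $1$, then $e_{j_1+aj_0}=1$ for all $a\ge0$. Since $j_0$ is odd, this would give infinitely many cancellations. Thus $e_j\ge2$ for $j\ne j_0$.

By Lemma \ref{gauge} with $\delta=1$, a substitution $u\mapsto u(1+\epsilon\sum W_ju^j/G_0)$ removes, modulo $\epsilon^2$, all $a_j$ with $j\ne0,j_0$. Here $W_j$ is a polynomial of degree at most $s-j$, and $W_{j_0}=0$.

Let $\dot A_j,\dot G_j$ be the coefficients coming from $\dot X$. Put $Z_j=\dot G_j-(j-j_0)W_j$ for $j\ge1$, and $Z_j=0$ otherwise. For $j\ne j_0$, the vanishing of the new $a_j$ reads
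\begin{equation}\label{lin}
\dot A_jG_0-A_0\dot G_j+W_j'G_0-W_jG_0'+jA_0W_j=Z_{j-j_0}.
\end{equation}
At $z=p_i$ this becomes
\begin{equation}\label{linp}
G_0'\cdot\bigl((j_0\alpha_i-1)W_j-\alpha_iZ_j\bigr)=Z_{j-j_0}.
\end{equation}

Impose the six linear conditions $W_{m-1}=W_m=W_{m+1}=0$. Then $W_j=0$ for $j\ge j_0$. All $Z_j$ and $W_j$ have degree less than $s$, so they are determined by their values at the $p_i$. Descending induction in \eqref{linp} over $j>j_0$ shows that all $Z_j$ vanish. The equations with $j<j_0$ then show that all $W_j$ vanish.

Hence all $\dot G_j$ vanish, and \eqref{lin} gives $\dot A_j=0$ for $j\ne j_0$. So $\dot X$ is a linear form times $x\partial_x+y\partial_y$, which leaves two parameters. The claim follows.

The real series $I(\dot X)=O(h^2)$ thus span a space of dimension at least $N-8$. A real change of the top part that violates \eqref{half} supplies one more series, beginning with $h$. Choose real fields $\dot X_1,\dots,\dot X_{N-7}$ with $I(\dot X_i)=h^{1+n_i}+\cdots$ and distinct $n_i$.

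Take $k>2\max n_i$ and real numbers $b_i$. In $X_*+\sum b_i\epsilon^{k-n_i}\dot X_i$, multiply the coefficients of weight $j$ by $\epsilon^j$. This gives an arc \eqref{arc} through $X_0$ with
\[
M_k(h)=\sum b_ih^{1+n_i}.
\]
We can choose $b\ne0$ so that $M_k$ has any $N-8$ prescribed positive zeros. By Descartes' rule it has no others. If the prescribed zeros are distinct, they are simple, and each produces a limit cycle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} Benditkis S., Novikov D. {\it On the number of zeros of Melnikov functions.} arXiv:1007.0672.

\bibitem{BNY} Binyamini G., Novikov D., Yakovenko S. {\it On the number of zeros of Abelian integrals.} Invent. Math., 181 (2010): 227--289.

\bibitem{BGL} Buic\u a A., Gin\'e J., Llibre J. {\it Bifurcation of limit cycles from a polynomial degenerate center.} Adv. Nonlinear Stud., 10 (2010): 597--609.

\bibitem{CDO} Cohen D. C., Dimca A., Orlik P. {\it Nonresonance conditions for arrangements.} Ann. Inst. Fourier, 53 (2003): 1883--1896.

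\bibitem{CO} Cohen D. C., Orlik P. {\it Gauss--Manin connections for arrangements, II. Nonresonant weights.} arXiv:math/0207114.

\bibitem{CM} Cousin G., Moussard D. {\it Finite braid group orbits in $\mathrm{Aff}(\C)$-character varieties of the punctured sphere.} arXiv:1604.04234.

\bibitem{De} Deligne P. {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers.} Lecture Notes in Math. 163, Springer, 1970.

\bibitem{DLS} Dong G., Liu C., Sun Y. {\it A polynomial bound for the zeros of Abelian integrals.} arXiv:2612.22725.

\bibitem{ESV} Esnault H., Schechtman V., Viehweg E. {\it Cohomology of local systems on the complement of hyperplanes.} Invent. Math., 109 (1992): 557--561; erratum, 112 (1993): 447.

\bibitem{FHX} Fran\c coise J.-P., He H., Xiao D. {\it The number of limit cycles bifurcating from the period annulus of quasi-homogeneous Hamiltonian systems at any order.} J. Differential Equations, 276 (2021): 318--341.

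\bibitem{Ga} Gavrilov L. {\it Cyclicity of period annuli and principalization of Bautin ideals.} Ergodic Theory Dynam. Systems, 28 (2008): 1497--1507.

\bibitem{GGG} Gavrilov L., Gin\'e J., Grau M. {\it On the cyclicity of weight-homogeneous centers.} J. Differential Equations, 246 (2009): 3126--3135.

\bibitem{GHX} Gavrilov L., He H., Xiao D. {\it On the cyclicity of the period annulus of quasi-homogeneous polynomial vector fields.} arXiv:2606.22137.

\bibitem{GN} Gavrilov L., Novikov D. {\it On the finite cyclicity of open period annuli.} Duke Math. J., 152 (2010): 1--26.

\bibitem{Go} Goldman W. M. {\it Invariant functions on Lie groups and Hamiltonian flows of surface group representations.} Invent. Math., 85 (1986): 263--302.

\bibitem{Il} Iliev I. D. {\it The number of limit cycles due to polynomial perturbations of the harmonic oscillator.} Math. Proc. Cambridge Philos. Soc., 127 (1999): 317--322.

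\bibitem{Ily} Ilyashenko Yu. S. {\it The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial.} Mat. Sb., 78 (1969): 360--373.

\bibitem{LT} Lejeune-Jalabert M., Teissier B. {\it Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e.} Ann. Fac. Sci. Toulouse Math., 17 (2008): 781--859.

\bibitem{LLYZ} Li W., Llibre J., Yang J., Zhang Z. {\it Limit cycles bifurcating from the period annulus of quasi-homogeneous centers.} J. Dynam. Differential Equations, 21 (2009): 133--152.

\bibitem{OS} Oka M., Sakamoto K. {\it Product theorem of the fundamental group of a reducible curve.} J. Math. Soc. Japan, 30 (1978): 599--602.

\bibitem{OAI} OpenAI. {\it Uniform bounds for planar polynomial limit cycles.} Preprint, September 2026, github.com/openai/math.

\bibitem{STV} Schechtman V., Terao H., Varchenko A. {\it Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors.} J. Pure Appl. Algebra, 100 (1995): 93--102.

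\bibitem{Va} Varchenko A. {\it Quantum integrable model of an arrangement of hyperplanes.} SIGMA, 7 (2011): 032.

\bibitem{Wo} Wood J. A. {\it A simple criterion for local hypersurfaces to be algebraic.} Duke Math. J., 51 (1984): 235--237.

\end{thebibliography}
\end{document}
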